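# Threshold rigidity in $L^2$ for the equivariant Chern–Simons–Schrödinger equation at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all $L^2$ solutions of the equivariant Chern–Simons–Schrödinger equation up to and including the threshold mass, for every coupling $g$ and every index $m\in\mathbb Z$. This removes the spectral hypothesis in Dodson's theorem for $g>1$ and settles the self-dual case $g=1$, which he left open. The main tool is an identity between the energy of a solution and that of its radiation field. For $g=1$ it holds at every mass. We also show that for $m<0$ all solutions scatter if and only if $g\le2$.

## 1. Introduction

Fix $m\in\mathbb Z$ and $g\in\mathbb R$. Let $L^2_m$ and $H^1_m$ be the spaces of functions $e^{im\theta}f(r)$ in $L^2(\mathbb R^2)$ and $H^1(\mathbb R^2)$. We study
$$(i\partial_t+\Delta)u=F(u):=N[u]u,\qquad N[u]=V[u]-g|u|^2,\tag{1.1}$$
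where
$$A=A[u]=-\frac12\int_0^r|u|^2s\,ds,\qquad V[u]=\frac{2mA+A^2}{r^2}-\int_r^\infty(m+A)|u|^2\frac{ds}s .$$
A *solution* on $I$ is a function $u\in C(I;L^2_m)\cap L^4_{\rm loc}(I;L^4)$ satisfying Duhamel's formula. It *scatters forward* if $\sup I=\infty$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$.

The mass is $M(f)=\|f\|_2^2$. With $\mathbf D(f)=\partial_rf-\frac{m+A[f]}rf$, the energy is
$$E(f)=\int\Big(\frac12|\partial_rf|^2+\frac{(m+A)^2}{2r^2}|f|^2-\frac g4|f|^4\Big)dx=\frac12\|\mathbf D(f)\|_2^2+\frac{1-g}4\|f\|_4^4 .\tag{1.2}$$
The second form is the Bogomol'nyi identity. We set $E=+\infty$ on $L^2_m\setminus H^1_m$. Define the threshold mass and the set of ground states by
$$M_*=\inf\{M(f):f\ne0,\ E(f)\le0\},\qquad \mathcal G=\{Q\in H^1_m: M(Q)=M_*,\ E(Q)=0\},$$
with $\inf\emptyset=\infty$.

For $g=1$ and $m\ge0$, the nonzero functions of zero energy are exactly the Jackiw–Pi vortices [LL, §2]:
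$$e^{i\gamma}\lambda Q_m(\lambda x),\qquad Q_m=\sqrt8\,(m+1)\frac{r^me^{im\theta}}{1+r^{2m+2}}.\tag{1.3}$$
In that case they form $\mathcal G$, and $M_*=8\pi(m+1)$.

### Previous results

- Liu and Smith [LS] proved scattering for all $L^2_m$ data when $g<1$. For $g\ge1$ and $m\ge0$ they proved it below the least mass $c_{m,g}$ of a standing wave.
- Li and Liu [LL] classified the threshold solutions with $H^1$ data for $g=1$, $m\ge0$. For $g>1$ they treated $H^1$ solutions that blow up in finite time.
- Dodson [D1], adapting his work on NLS [D4], stated the $L^2$ threshold classification for $g>1$, $m\ge0$. The proof in the arXiv version takes the ground state to be unique and of positive frequency. It also needs a coercivity estimate, (4.14) there, which is argued for $g$ near $1$ and conjectured for general $g>1$. He explains that his method fails at $g=1$ and expects the result to hold there. For $g=1$ he had proved convergence to $Q_m$ along a sequence of times [D3].
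- For $g=1$ and arbitrary mass, Dodson [D2] proved a Liouville theorem for $H^1$ solutions with uniformly localized mass. Kim, Kwon and Oh [KKO] proved soliton resolution for finite-time blowup in $H^1$, and for global solutions with $u_0\in H^1$ and $xu_0\in L^2$.
- For $g=1$ and $m<0$, scattering is proved in [KKO] for such weighted data and sketched in [D1] for $L^2$ data.

### New results

**Theorem 1.** *Let $m\in\mathbb Z$, $g\in\mathbb R$, and $u_0\in L^2_m$ with $M(u_0)\le M_*$. The solution is global and scatters in both time directions, unless*
$$u_0=e^{i\beta|x|^2/4}Q\qquad\text{for some }\beta\in\mathbb R,\ Q\in\mathcal G.$$
*In that case, for some $\alpha=\alpha(Q)\in\mathbb R$,*
$$u(t,x)=\frac1{1+\beta t}\exp\Big(i\,\frac{\beta|x|^2+4\alpha t}{4(1+\beta t)}\Big)\,Q\Big(\frac x{1+\beta t}\Big).\tag{1.4}$$
*This is a standing wave if $\beta=0$. Otherwise it blows up at $t=-1/\beta$ and scatters in the other direction. If $M_*<\infty$, then $\mathcal G\neq\emptyset$.*

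In particular $M_*=c_{m,g}$ for $g\ge1$, $m\ge0$. Theorem 1 therefore proves the classification of [D1] for all $g>1$ without a spectral assumption. It also covers the self-dual case and negative $m$.

For $g>1$ we neither use nor prove that $\mathcal G$ is a single orbit under scaling and phase. The classification is in terms of $\mathcal G$, as in [LL]. If $\mathcal G$ is a single orbit, as [D1] assumes, the conclusion is exactly the one stated there.

**Theorem 2.** *Let $u$ be a solution on $[0,T)$, $0<T\le\infty$, with data $u_0\in L^2_m$. Then $e^{-it\Delta}u(t)$ has a weak $L^2$ limit $u_+$ as $t\uparrow T$. If $M(u_0)\le M_*$, or if $g=1$ and the mass is arbitrary, then*
$$E\big(e^{i|x|^2/4T}u_0\big)=\tfrac12\big\|\nabla\big(e^{i|x|^2/4T}u_+\big)\big\|_2^2\quad\text{in }[0,\infty],\tag{1.5}$$
*where the exponential is $1$ if $T=\infty$.*

*In particular, for $g=1$, a nonzero $L^2$ solution of any mass with $u_+=0$ is a vortex (1.3) or a pseudoconformal transform of one.*

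No regularity or decay of $u_0$ is assumed. The last statement strengthens [D2], since uniform localization of the mass on $[0,\infty)$ forces $u_+=0$.

**Theorem 3.** *$M_*<\infty$ if and only if either $m\ge0$ and $g\ge1$, or $m<0$ and $g>2$. Thus for $m<0$, all $L^2_m$ solutions are global and scatter if and only if $g\le2$.*

**Corollary 4.** *Let $g=1$ and $m\ge1$. Let $u$ be a solution on $[0,\infty)$ with $u_0\in H^1_m$ of any mass. Then $u_+\in H^1_m$ and*
$$\inf_{Q\in\mathcal G}\big\|\nabla\big(u(t)-e^{it\Delta}u_+-Q\big)\big\|_2\to0\qquad(t\to\infty).$$

This is a resolution in $\dot H^1$ without the weight required in [KKO]. It allows $Q$ to spread out, and it does not assert convergence in $L^2$.

### Method

After a symmetry, the singular time is $t=0$ and $u$ is defined for $0<t\le 1$. Away from the origin, (1.1) is a one-dimensional cubic equation with coefficient $1/r$. If there is no radiation, we show that for small $\tau$ the function $u(\tau)$ is a function of small variance plus a small, rough, outgoing wave $z$. We then propagate the pseudoconformal energy of $u-z$. In both steps the coefficient $1/r$ cancels exactly one power of the weight $r$. No linearization around a ground state is needed.

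Several ingredients are borrowed. Estimating incoming and outgoing waves from opposite time directions follows Tao [T] and Killip–Tao–Visan [KTV]. Subtracting a rough linear wave before an energy estimate goes back to Bourgain [B]. Identifying a minimal solution by its vanishing pseudoconformal energy is as in Merle [M].

## 2. Preliminaries

Implicit constants may depend on $m$, $g$ and a bound for the masses involved.

Differentiating $V$ gives $\partial_rV=-2(2mA+A^2)/r^3$, so
$$V[u](r)=2\int_r^\infty(2mA+A^2)\frac{ds}{s^3}.\tag{2.1}$$
Since $\|A[u]-A[w]\|_\infty\lesssim\|u-w\|_2$, it follows that
$$r^2|V[u]-V[w]|+r^3|\nabla(V[u]-V[w])|\lesssim\|u-w\|_2.\tag{2.2}$$
Hardy's inequalities give
$$\|V[u]-V[w]\|_2\lesssim\|r^{-2}(A[u]-A[w])\|_2\lesssim\big\||u|^2-|w|^2\big\|_2 .\tag{2.3}$$
Also $|A[f]|\lesssim r\|f\|_4^2$ by Cauchy–Schwarz.

Write $E(f)=\frac12\|\nabla f\|_2^2+\mathcal P(f)$, where
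$$\mathcal P(f)=\int\Big(\frac{2mA+A^2}{2r^2}|f|^2-\frac g4|f|^4\Big)dx.$$
The functional $\mathcal P$ is $C^1$ on $H^1_m$, with derivative $h\mapsto\operatorname{Re}\int\overline{F(f)}h$.

**Cauchy theory** [LS, §2]. For all $m$ and $g$, data in $L^2_m$ have unique maximal solutions. These conserve mass and depend continuously on the data on compact time intervals. Small data satisfy $\|u\|_{L^4_{t,x}}\lesssim\|u_0\|_2$. A maximal solution with finite $L^4_{t,x}$ norm on $[0,\sup I)$ scatters forward. The same contraction argument solves the equation from $t=\pm\infty$.

We also use *stability*. For each $K$ there is $\delta>0$ with the following property. Suppose that $\tilde u$ is equivariant and that, on $I\ni t_0$,
$$\|\tilde u\|_{L^\infty_tL^2_x}+\|\tilde u\|_{L^4_{t,x}}+\|u(t_0)\|_2\le K,$$
$$\|(i\partial_t+\Delta)\tilde u-F(\tilde u)\|_{L^{4/3}_{t,x}}+\|e^{i(t-t_0)\Delta}(u(t_0)-\tilde u(t_0))\|_{L^4_{t,x}}\le\delta .$$
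Then the solution $u$ exists on $I$ and $\|u-\tilde u\|_{L^4_{t,x}}\le1$.

**Persistence of regularity.** We have
$$\|\nabla F(f)\|_{4/3}\lesssim\|f\|_4^2\|\nabla f\|_4,\qquad\|xF(f)\|_{4/3}\lesssim\|f\|_4^2\|xf\|_4.\tag{2.4}$$
By (2.3), only the term $f\nabla V$ needs comment. If $m\ne0$, then $|f\nabla V|\lesssim r^{-2}|A||\nabla f|$. If $m=0$, then $\|f\nabla V\|_{4/3}\lesssim\|f\|_4^5$, and $\|f\|_4^3\lesssim\|f\|_2^2\|\nabla f\|_4$.

The usual Strichartz argument now applies. If $u_0\in H^1_m$, then $\nabla u\in C_tL^2\cap L^4_{t,x}$ on compact subintervals of the lifespan, and $E$ is conserved. If also $xu_0\in L^2$, then $xu$ lies in the same space.

**Symmetries.** We use scaling, time translation and time reversal, which conjugates the radial part. We also use the pseudoconformal symmetry
$$u^\beta(t,x)=\frac{e^{i\beta|x|^2/4(1+\beta t)}}{1+\beta t}\,u\Big(s,\frac x{1+\beta t}\Big),\qquad s=\frac t{1+\beta t},\quad 1+\beta t>0.$$
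It preserves the free equation as well, so
$$e^{-it\Delta}u^\beta(t)=e^{i\beta|x|^2/4}e^{-is\Delta}u(s).\tag{2.5}$$

Put $J_t=x+2it\nabla$, which commutes with $i\partial_t+\Delta$. For $t>0$ put
$$\mathcal E_t(f)=8t^2E(e^{-i|x|^2/4t}f).$$
When it is finite, $\mathcal E_t(f)=\|J_tf\|_2^2+8t^2\mathcal P(f)$. Along a solution, $\mathcal E_t(u(t))$ is constant. This is conservation of energy for a pseudoconformal transform of $u$.

**Lemma 2.1.**

*(i) If $f_n\to f$ in $L^2_m$, then $E(f)\le\liminf E(f_n)$.*

*(ii) $M_*>0$, and $E(f)\ge0$ whenever $M(f)\le M_*$. If $M_*<\infty$, then $\mathcal G\ne\emptyset$, and each $Q\in\mathcal G$ gives a solution $e^{i\alpha t}Q$.*

*Proof.* Suppose first that $f_n$ is bounded in $L^2\cap L^4$ and $\sup E(f_n)<\infty$. By (1.2) and $|A[f_n]|\lesssim r$, the sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and, by radial compactness, strongly in $L^4$ to some $f$. Then $A[f_n]\to A[f]$ pointwise. Weak lower semicontinuity and Fatou's lemma give $E(f)\le\liminf E(f_n)$ along this subsequence.

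(i) We may assume that $E(f_n)$ is bounded above and tends to its lower limit. The Gagliardo–Nirenberg inequality gives
$$\|f_n\|_4^4\lesssim K^2\|f_n\|_2^2+\|(|f_n|-K)_+\|_2^2\,\|\partial_rf_n\|_2^2 .$$
By strong $L^2$ convergence, the coefficient of $\|\partial_rf_n\|_2^2$ is small uniformly in $n$ when $K$ is large. With (1.2), this bounds $\|f_n\|_4$, and the first paragraph applies.

(ii) The case $M_*=\infty$ is immediate. Otherwise, rescale a minimizing sequence so that $\|f_n\|_4=1$. The first paragraph gives $f\neq0$ with $E(f)\le0$ and $M(f)\le M_*$. Hence $M_*=M(f)>0$.

By definition $E>0$ when $0<M<M_*$, and by continuity $E\ge0$ when $M=M_*$. So $f\in\mathcal G$. Each $Q\in\mathcal G$ minimizes $E$ at fixed mass, so $-\Delta Q+F(Q)=-\alpha Q$ for a real $\alpha$. ∎

Call $M<\infty$ *admissible* if $E(f)\ge0$ whenever $M(f)\le M$. Every finite $M\le M_*$ is admissible. If $g=1$, every $M$ is admissible by (1.2).

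**Lemma 2.2.** *Let $M$ be admissible, $\rho,t>0$ and $0<\delta<1$. If $\|f\|_2\le K$, $\int_{r<\rho}|f|^2\le M$ and $\mathcal E_t(f)<\infty$, then*
$$(1-\delta)\|J_tf\|_{L^2(r>\rho)}^2\le\mathcal E_t(f)+C_{K,\rho,\delta}\,t^2 .$$

*Proof.* Let $\phi=e^{-i|x|^2/4t}f$. Take smooth radial $\chi,\eta$ with $\chi^2+\eta^2=1$, $\chi=1$ on $r\le\rho/2$, and $\chi=0$ on $r\ge\rho$. Then
$$\|\nabla\phi\|_2^2=\|\nabla(\chi\phi)\|_2^2+\|\nabla(\eta\phi)\|_2^2+O(1).$$
The integrands of $\mathcal P(\phi)$ and $\mathcal P(\chi\phi)$ agree on $r\le\rho/2$. Elsewhere their gauge terms contribute $O(1)$. As in [OT], the radial Sobolev inequality gives
$$\int(1-\chi^4)|\phi|^4\le2K^2\|\eta\phi\|_\infty^2\le C\|\nabla(\eta\phi)\|_2 .$$
Since $E(\chi\phi)\ge0$, we obtain $2E(\phi)\ge(1-\delta)\|\nabla(\eta\phi)\|_2^2-C$. Multiply by $4t^2$. ∎

## 3. One-way propagators on the line

On $L^2(\mathbb R)$ let $S(t)=e^{it\partial_r^2}$ and $D=-i\partial_r$. Fix a smooth nondecreasing $p$ with $p=0$ on $(-\infty,-1]$ and $p(\xi)+p(-\xi)=1$. Put $P_\pm=p(\pm D)$, so that $P_++P_-=1$. Put $\omega(r)=1+r_+$.

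Call the operators $S(t)P_-$ and $S(-t)P_+$, $0\le t\le1$, *leftward*.

**Lemma 3.1.** *Let $L$ be leftward, with convolution kernel $k$. Uniformly in $t$:*

*(a) $\|k\|_\infty\lesssim t^{-1/2}$ if $t>0$.*

*(b) $|k^{(j)}(r)|\lesssim r^{-4}$ for $r>0$ and $j=0,1,2$.*

*(c) $\|\omega Lf\|_2\lesssim\|\omega f\|_2$ and $\|\omega^{-1}L^*f\|_2\lesssim\|\omega^{-1}f\|_2$.*

*Proof.* Up to complex conjugation,
$$k(r)=\frac1{2\pi}\int e^{i(r\xi+t\xi^2)}p(\xi)\,d\xi .$$
Part (a) is van der Corput's lemma, since $p$ has bounded variation.

For (b), write $p=p_0+p_1$ with $p_0\in C_c^\infty$ and $p_1$ supported in $[1,\infty)$. The contribution of $p_0$ is Schwartz, uniformly in $t$. For $r>0$ and $\xi\ge1$,
$$|\partial_\xi^l(r+2t\xi)^{-1}|\le l!\,r^{-1}\xi^{-l}.$$
Four integrations by parts therefore bound the contribution of $p_1$ to $k^{(j)}$ by $Cr^{-4}\int_1^\infty\xi^{j-4}d\xi$.

For (c), let $\kappa(r)=r^{-4}\mathbf 1_{r>1}$. Splitting $f$ at $R-1$ and using (b),
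$$\|Lf\|_{L^2(R,\infty)}\lesssim\|f\|_{L^2(R-1,\infty)}+\|\kappa*|f|\|_{L^2(R,\infty)} .$$
Square this and integrate against $2R\,dR$ over $R>0$. We get
$$\|r_+Lf\|_2\lesssim\|\omega f\|_2+\|\omega(\kappa*|f|)\|_2 .$$
The last term is $O(\|\omega f\|_2)$, because $\omega(r)\le\omega(r-r')\omega(r')$ and $\omega\kappa\in L^1$. This proves the first estimate, and the second is its dual. ∎

## 4. Solutions away from the origin

In this section the mass is arbitrary. For a solution $u$, the function $v=\sqrt r\,e^{-im\theta}u$ satisfies, on $r>0$,
$$(i\partial_t+\partial_r^2)v=\Big(W-\frac gr|v|^2\Big)v,\qquad W=V[u]+\frac{m^2-1/4}{r^2}=O(r^{-2}).$$

For $\rho\ge1/4$ and $0<d\le1$, let $\eta=\eta_{\rho,d}$ be a smooth cutoff that equals $0$ on $(-\infty,\rho]$ and $1$ on $[\rho+d,\infty)$, with $|\eta^{(j)}|\lesssim d^{-j}$. Then $y=\eta v$ solves $(i\partial_t+\partial_r^2)y=G+H$ on $\mathbb R$, where
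$$G=\eta\Big(W-\frac gr|v|^2\Big)v,\qquad H=2\partial_r(\eta'v)-\eta''v .$$
For $t_0\le t\le t_1\le t_0+1$, Duhamel's formula gives, in $H^{-1}(\mathbb R)$,
$$\begin{aligned}P_-y(t)&=S(t-t_0)P_-y(t_0)-i\int_{t_0}^tS(t-s)P_-(G+H)(s)\,ds,\\ P_+y(t)&=S(t-t_1)P_+y(t_1)+i\int_t^{t_1}S(t-s)P_+(G+H)(s)\,ds.\end{aligned}\tag{4.1}$$
All the propagators here are leftward. Since $H$ is supported in $[\rho,\rho+d]$, Lemma 3.1(b) gives, for leftward $L$,
$$|LH(s)(r)|\lesssim d^{-2}(r-\rho-d)^{-4},\qquad r>\rho+d.\tag{4.2}$$

**Lemma 4.1.** *Let $u$ be a solution of mass at most $M$ on an interval $I$ with $|I|\le1$. Then $B(t)=1+\|v(t)\|_{L^\infty(1,\infty)}$ satisfies $\|B\|_{L^4(I)}\le C(m,g,M)$.*

*Proof.* By exhaustion and subdivision, we may assume that $I=[t_0,t_1]$ has length at most a small constant depending on $m,g,M$.

Let $X(\rho)=\|v\|_{L^4(I;L^\infty(\rho,\infty))}$. Use (4.1), (4.2), Lemma 3.1(a) and the Strichartz estimate $\|S(t)f\|_{L^4_tL^\infty_r}\lesssim\|f\|_2$. They give
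$$X(\rho+2d)\lesssim d^{-6}+\Big\|\int_I|t-s|^{-1/2}\|G(s)\|_{L^1}\,ds\Big\|_{L^4(I)} .$$
Moreover,
$$\|G\|_{L^1}\lesssim1+\int_\rho^\infty|v|^3\frac{dr}r\lesssim1+\min\big(\|u\|_4^2,\ \|v\|_{L^\infty(\rho,\infty)}\big).$$
The first entry of the minimum lies in $L^2(I)$. Young's inequality, with $\rho=1/4$ and $d=1/8$, gives $X(1/2)<\infty$. The second entry gives
$$X(\rho+2d)\le Cd^{-6}+C|I|^{1/2}X(\rho),$$
with $C$ independent of $\rho$ and $d$.

Take $C|I|^{1/2}\le2^{-7}$ and $\rho_n=\frac12+2^{-n-1}$. Then $X(\rho_n)\le C'2^{6n}+2^{-7}X(\rho_{n+1})$. Since $X(\rho_n)\le X(1/2)<\infty$, iteration gives $X(1)\le2C'$. ∎

From now on let $\eta_0=\eta_{2,1}$ and $\eta_1=\eta_{4,1}$.

**Lemma 4.2.** *Let $u$ be a solution on $(0,1]$. As $\tau\downarrow0$, $u(\tau)$ converges to some $u_*$, weakly in $L^2$ and strongly in $L^2(r>\rho)$ for every $\rho>0$.*

*Put $v_*=\sqrt r\,e^{-im\theta}u_*$ and $f_\tau=\eta_1(v(\tau)-v_*)$. If $xu_*\in L^2$, then*
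$$\|f_\tau\|_2+\|\omega P_-f_\tau\|_2\to0 .$$

*Proof.* Take $y=\eta_1v$. The coefficient $1/r$ in $G$ gives $\|\omega G(s)\|_2\lesssim B(s)^2$. By Lemma 3.1(c) and (4.2),
$$\|\omega L(G+H)(s)\|_{L^2(6,\infty)}\lesssim B(s)^2$$
for every leftward $L$. By Lemma 4.1, $\int_0^\sigma B^2\lesssim\sigma^{1/2}$.

The function $y$ is bounded in $L^2$, and $\partial_ty\in L^1((0,1);H^{-2})$. So $y(t)$ has a weak limit $y_*$ as $t\downarrow0$. In (4.1), let $t_0\downarrow0$ and take $t_1=\sigma>\tau$. We obtain
$$\begin{aligned}P_-y(\tau)&=S(\tau)P_-y_*+O(\tau^{1/2}),\\ P_+y(\tau)&=S(\tau-\sigma)P_+y(\sigma)+O(\sigma^{1/2}),\end{aligned}\tag{4.3}$$
with errors measured in the norm $\|\omega\,\cdot\|_{L^2(6,\infty)}$.

Letting first $\tau\to0$ and then $\sigma\to0$ shows that $y(\tau)$ is Cauchy in $L^2(6,\infty)$. Applying this to $\lambda u(\lambda^2t,\lambda x)$, $0<\lambda\le1$, gives convergence in $L^2(r>\rho)$ for all $\rho>0$. Since the mass is bounded, weak convergence in $L^2$ follows. In particular $y_*=\eta_1v_*$ and $\|f_\tau\|_2\to0$.

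By (4.3), $P_-f_\tau=(S(\tau)P_--P_-)y_*+O(\tau^{1/2})$ on $(6,\infty)$. If $\omega y_*\in L^2$, the first term tends to zero in the norm $\|\omega\,\cdot\|_2$. Indeed, this is clear for Schwartz functions, and the operators are uniformly bounded in that norm by Lemma 3.1(c). On $(-\infty,6)$ the weight is bounded, so $\|f_\tau\|_2\to0$ suffices. ∎

## 5. The energy identity

For $f\in L^2(\mathbb R)$ supported in $[4,\infty)$, define the outgoing wave
$$z_f(t)=e^{im\theta}r^{-1/2}\eta_0(r)\,S(t)P_+f .$$
It vanishes on $r\le2$.

**Proposition 5.1.** *Let $M$ be admissible, $0<T\le1$ and $0<\varepsilon<1$. Let $u$ be a solution on $[0,T]$ of mass at most $M$. Suppose that*
$$u(0)=w_0+z_f(0),\qquad xw_0\in L^2,\qquad\|f\|_2<\varepsilon .$$
*Then*
$$\mathcal E_T\big(u(T)-z_f(T)\big)\le(1+C\varepsilon)\|xw_0\|_2^2+C\varepsilon,\qquad C=C(m,g,M).$$

The constant does not depend on the $L^4_{t,x}$ norm of $u$. This is what will let us approach a singular time.

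*Proof.* **Step 0: reduction to smooth data.** Approximate $w_0$ in the norm $\|\langle x\rangle\cdot\|_2$ by equivariant functions in $C_c^\infty(\mathbb R^2\setminus0)$. Approximate $f$ in $L^2$ by functions in $C_c^\infty(4,\infty)$. Multiply both by a factor tending to $1$, so that the resulting data have mass at most $M$.

By continuous dependence, the corresponding solutions eventually exist on $[0,T]$ and converge to $u$ in $C_tL^2$. By Lemma 2.1(i), it suffices to treat these solutions.

So we may assume that $z=z_f$ is Schwartz in space and that $w=u-z$ satisfies $w,\nabla w,xw\in C_tL^2\cap L^4_{t,x}$. Write $J=J_t$.

**Step 1: the outgoing wave.** Let $R=(i\partial_t+\Delta)z$ and $c(t)=\|\sqrt r\,z(t)\|_\infty$. We claim that, for $0\le t\le1$,
$$\|z\|_2+\|r^{-1}Jz\|_2+\|R\|_2+\|JR\|_2\lesssim\varepsilon,\qquad\|c\|_{L^4(0,1)}\lesssim\varepsilon.\tag{5.1}$$

Put $\zeta=S(t)P_+f$. The bounds on $z$ and $c$ follow from unitarity and the Strichartz estimate. Next,
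$$(r+2it\partial_r)\zeta=S(t)P_+(rf)+iS(t)p'(D)f .$$
The operator $S(t)P_+$ is the adjoint of a leftward operator. Hence Lemma 3.1(c) gives $\|\omega^{-1}(r+2it\partial_r)\zeta\|_2\lesssim\varepsilon$. The other terms of $Jz$ come from differentiating $e^{im\theta}r^{-1/2}\eta_0$, and are $O(\varepsilon)$ in $L^2$. This bounds $r^{-1}Jz$.

Finally,
$$R=e^{im\theta}r^{-1/2}(2\eta_0'\partial_r\zeta+\eta_0''\zeta)-(m^2-\tfrac14)r^{-2}z .$$
Since $f$ is supported in $[4,\infty)$, Lemma 3.1(b) gives $|\partial_r^j\zeta|\lesssim\varepsilon$ on $[2,3]$ for $j\le2$. This controls the first term and its image under $J$. The second term and its image are controlled by $\|z\|_2+\|r^{-1}Jz\|_2$. This proves (5.1).

**Step 2: the equation for $w$.** We have $(i\partial_t+\Delta)w=F(w)+h$, where $h=\Gamma w+e$ and
$$\Gamma=V[u]-V[w],\qquad e=V[u]z-g(|u|^2u-|w|^2w)-R .$$
On $r\le2$ we have $u=w$, and hence $A[u]=A[w]$. So $e$ and, by (2.1), $\nabla\Gamma$ vanish there. By (2.2), the real function $\Gamma$ satisfies $|\Gamma|+|\nabla\Gamma|\lesssim\varepsilon$.

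Put $Y=\|Jw\|_{L^2(r>2)}$ and $\Lambda=B+c/\varepsilon$. By Lemma 4.1 and (5.1), $\|\Lambda\|_{L^4(0,T)}\lesssim1$. On $r>2$,
$$\sqrt r\,(|u|+|w|)\lesssim\Lambda,\qquad\sqrt r\,|z|\le\varepsilon\Lambda .$$
The identity $J(|u|^2u)=2|u|^2Ju-u^2\overline{Ju}$ gives
$$|J(|u|^2u-|w|^2w)|\lesssim|u|^2|Jz|+(|u|+|w|)|z||Jw|\lesssim\Lambda^2\big(r^{-1}|Jz|+\varepsilon\mathbf 1_{r>2}|Jw|\big).$$
Together with (2.2) and (5.1), this yields
$$\|e\|_2\lesssim\varepsilon\Lambda^2,\qquad\|Je\|_2\lesssim\varepsilon\Lambda^2(1+Y),\qquad\|F(w)\|_{L^2(r>2)}\lesssim\Lambda^2.\tag{5.2}$$

**Step 3: the energy estimate.** Let $\mathcal E(t)=\|Jw\|_2^2+8t^2\mathcal P(w)$, so that $\mathcal E(0)=\|xw_0\|_2^2$. Then
$$\mathcal E'=2\operatorname{Im}\int\overline{Jw}\cdot Jh+8t^2\operatorname{Im}\int\overline{F(w)}\,h.\tag{5.3}$$

To see this, put $N=N[w]$ and $\mathbf j=\operatorname{Im}(\bar w\nabla w)$. The terms of $\mathcal E'$ that do not contain $h$ are
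$$4t\int\nabla N\cdot(x|w|^2-2t\mathbf j)+8t^2\int\nabla N\cdot\mathbf j+16t\,\mathcal P(w).$$
They cancel, because (2.1) gives $\int(x\cdot\nabla N)|w|^2=-4\mathcal P(w)$.

The computation is justified by the usual regularization (cf. [Oz]). Indeed, $w,\nabla w,xw\in C_tL^2\cap L^4_{t,x}$. By (2.3) and (2.4), $F(w),\nabla F(w),xF(w)\in L^{4/3}_{t,x}$. Also $h,\nabla h,xh\in L^\infty_tL^2_x$.

Since $\Gamma$ and $N$ are real, the contribution of $\Gamma w$ to (5.3) is
$$4t\operatorname{Re}\int w\,\overline{Jw}\cdot\nabla\Gamma=O(\varepsilon Y).$$
The contribution of $e$ comes only from $r>2$. By (5.2),
$$|\mathcal E'|\lesssim\varepsilon\Lambda^4(1+Y^2).$$

Since $w=u$ on $r<2$, Lemma 2.2 applies with $\rho=2$ and $\delta=1/2$. It gives $1+Y^2\le2(\mathcal E+C_0)$ with $C_0=C_0(m,g,M)$. By Gronwall's inequality,
$$\mathcal E(T)+C_0\le e^{C\varepsilon}\big(\|xw_0\|_2^2+C_0\big).$$
This implies the stated bound. ∎

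**Proposition 5.2.** *Let $u$ be a solution on $(0,1]$ with admissible mass, and let $u_*$ be as in Lemma 4.2. Then $\mathcal E_1(u(1))=\|xu_*\|_2^2$ in $[0,\infty]$.*

*Proof.* Suppose that $xu_*\in L^2$. Put $w_\tau=u(\tau)-z_{f_\tau}(0)$. Since $\eta_0f_\tau=f_\tau$,
$$\sqrt r\,e^{-im\theta}(w_\tau-u_*)=(1-\eta_1)(v(\tau)-v_*)+\eta_0P_-f_\tau .$$
The first term is supported in $r\le5$, is bounded in $L^2$, and tends to zero in $L^2(r>\rho)$ for each $\rho>0$. So its product with $r$ tends to zero in $L^2$. By Lemma 4.2, the same holds for the second term. Hence $xw_\tau\to xu_*$ in $L^2$.

Apply Proposition 5.1 to $u(\tau+\cdot)$ with $T=1-\tau$. Since $\|f_\tau\|_2\to0$,
$$\limsup_{\tau\to0}\mathcal E_{1-\tau}\big(u(1)-z_{f_\tau}(1-\tau)\big)\le\|xu_*\|_2^2 .$$
Also
$$e^{-i|x|^2/4(1-\tau)}\big(u(1)-z_{f_\tau}(1-\tau)\big)\to e^{-i|x|^2/4}u(1)\quad\text{in }L^2.$$
Lemma 2.1(i) gives $\mathcal E_1(u(1))\le\|xu_*\|_2^2$.

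Conversely, suppose that $\mathcal E_1(u(1))<\infty$. By conservation and Lemma 2.2,
$$(1-\delta)\|J_tu(t)\|^2_{L^2(r>\rho)}\le\mathcal E_1(u(1))+C_{\rho,\delta}t^2 .$$
As $t\to0$, $J_tu(t)\to xu_*$ in distributions. Let $t\to0$, and then $\rho,\delta\to0$. We get $\|xu_*\|_2^2\le\mathcal E_1(u(1))$. ∎

**Proof of Theorem 2.** Let $T<\infty$. Reverse time about $T$ and rescale to the interval $(0,1]$. Lemma 4.2 shows that $u(t)$ has a weak limit as $t\uparrow T$, which we write as $e^{iT\Delta}u_+$. If the mass is admissible, Proposition 5.2 reads
$$8T^2E(e^{i|x|^2/4T}u_0)=\|xe^{iT\Delta}u_+\|_2^2=4T^2\|\nabla(e^{i|x|^2/4T}u_+)\|_2^2 .$$
This is (1.5).

If $T=\infty$, apply the finite case to $u^\beta$ on $[0,1)$ with $\beta=-1$. By (2.5), the limit $u_+$ exists. The data of $u^\beta$ are $e^{-i|x|^2/4}u_0$ and its weak limit is $e^{-i|x|^2/4}u_+$, so (1.5) follows.

Finally, if $g=1$ and $u_+=0$, then $e^{i|x|^2/4T}u_0$ has zero energy. If it is nonzero, then $m\ge0$ by Theorem 3, whose proof for $M_*$ is independent of this section. It is therefore a vortex (1.3). ∎

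## 6. Proof of Theorem 1

Let $\Sigma(M)$ be the supremum of $\|u\|_{L^4_{t,x}}$ over all solutions of mass at most $M$. Put $M_c=\sup\{M:\Sigma(M)<\infty\}$. By small-data theory and the standing waves of Lemma 2.1,
$$0<M_c\le M_*.$$

The next lemma is the standard minimal-mass argument [TVZ, LS]. We include it to cover all $m$ and $g$.

**Lemma 6.1.** *If $M_c<\infty$, some solution of mass $M_c$ has infinite $L^4_{t,x}$ norm.*

*Proof.* Suppose not. Then every maximal solution of mass at most $M_c$ is global, with finite norm. Take solutions $u_n$, defined at $t=0$, with $M(u_n)\le M_c+1/n$ and $\|u_n\|_{L^4_{t,x}}\to\infty$.

The linear profile decomposition in $L^2_m$ ([LS]; see also [D1, §2]) gives, along a subsequence,
$$u_n(0)=\sum_{j\le\ell}D_n^je^{it_n^j\Delta}\phi^j+w_n^\ell .$$
Here $D_n^j\phi=(\lambda_n^j)^{-1}\phi(\cdot/\lambda_n^j)$, and the parameters $(\lambda_n^j,t_n^j)$ are pairwise asymptotically orthogonal. The masses decouple, so $\sum_jM(\phi^j)\le M_c$. Moreover,
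$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}w_n^\ell\|_{L^4_{t,x}}=0 .$$

We may assume that each $t_n^j$ converges in $[-\infty,\infty]$. Let $U^j$ be the solution with $\|U^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|_2\to0$. It is global, with finite norm. Put
$$U_n^j(t)=D_n^jU^j\big(t_n^j+t/(\lambda_n^j)^2\big),\qquad\Phi_n=\sum_{j\le\ell}U_n^j .$$
Orthogonality and Duhamel's formula give
$$\limsup_n\|\Phi_n\|_{L^4_{t,x}}^4\le\sum_j\|U^j\|_{L^4_{t,x}}^4,\qquad\limsup_n\|\Phi_n\|_{L^\infty_tL^2_x}\lesssim1+\sum_j\|U^j\|_{L^4_{t,x}}^3 .$$
By small-data theory both series converge, so these bounds are independent of $\ell$.

We claim that, for fixed $\ell$,
$$F(\Phi_n)-\sum_{j\le\ell}F(U_n^j)=\sum_{j\le\ell}\big(N[\Phi_n]-N[U_n^j]\big)U_n^j\to0\quad\text{in }L^{4/3}_{t,x}.$$
Fix $j$ and change variables so that $U_n^j=U^j$. Each other profile is then a fixed $L^4_{t,x}$ function moved by a divergent sequence of dilations and time translations. It tends to zero in $L^2_{\rm loc}(\mathbb R^{1+2})$, as one sees by approximating it in $L^4_{t,x}$ with a function in $C_c$.

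So $\Phi_n\to U^j$ in $L^2_{\rm loc}$. By (2.1) and the boundedness of $A$, the difference $N[\Phi_n]-N[U^j]$ tends to zero locally in measure. It is bounded in $L^2_{t,x}$ by (2.3). Its product with the fixed function $U^j\in L^4_{t,x}$ therefore tends to zero in $L^{4/3}_{t,x}$. This proves the claim.

Take $\ell$ large and then $n$ large. Stability with $\tilde u=\Phi_n$ bounds $\|u_n\|_{L^4_{t,x}}$ uniformly, a contradiction. ∎

**Lemma 6.2.** *Suppose that $M(u)=M_c$ and that $u$ has infinite $L^4_{t,x}$ norm on its forward lifespan $[0,T)$. Then $u_+=0$.*

*Proof.* By weak convergence,
$$\|u(t_0)-e^{it_0\Delta}u_+\|_2^2\to M_c-M(u_+)\qquad(t_0\uparrow T).$$
Suppose $u_+\ne0$. For $t_0$ near $T$, the solution $\tilde u$ with $\tilde u(t_0)=u(t_0)-e^{it_0\Delta}u_+$ is global, and its $L^4_{t,x}$ norm is bounded independently of $t_0$. Moreover, $\|e^{it\Delta}u_+\|_{L^4([t_0,T)\times\mathbb R^2)}\to0$. Stability gives $u\in L^4([t_0,T)\times\mathbb R^2)$, a contradiction. ∎

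**Conclusion of the proof.** If $M_c=\infty$, then $M_*=\infty$ and every solution scatters.

Suppose $M_c<\infty$. By Lemma 6.1 and time reversal, there is a solution as in Lemma 6.2. Let $u$ be any such solution. Since $M_c\le M_*$, Theorem 2 applies and gives
$$E(e^{i|x|^2/4T}u_0)=0 .$$
By the definition of $M_*$, this forces $M_c=M_*$ and $e^{i|x|^2/4T}u_0\in\mathcal G$.

Thus all solutions of mass less than $M_*$ scatter. A solution of mass $M_*$ that fails to scatter forward has the stated form, with $\beta=-1/T$. The backward direction follows by time reversal.

Conversely, the data $e^{i\beta|x|^2/4}Q$ generate $(e^{i\alpha t}Q)^\beta$, which is (1.4). Its stated behavior follows from $\|u(t)\|_4^4=(1+\beta t)^{-2}\|Q\|_4^4$. Finally, $\mathcal G\neq\emptyset$ by Lemma 2.1. ∎

## 7. Proof of Theorem 3

Let $m\ge0$. By (1.2), $E(f)>0$ for all $f\ne0$ if $g<1$, while $E(Q_m)\le0$ if $g\ge1$.

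Now let $m\le-1$. For $f=e^{im\theta}r^{-1/2}v$ with $v\in C_c^\infty(0,\infty)$, put $q=|v|^2$ and $\mu=-A[f]=\frac12\int_0^rq$. Then
$$\frac{E(f)}\pi=\int_0^\infty\Big(|v'|^2+\frac{(\mu+|m|)^2-\frac14}{r^2}\,q-\frac{g\,q^2}{2r}\Big)dr.\tag{7.1}$$

**The case $g\le2$.** Put $\nu=\mu+\frac14$, so that $\nu'=q/2$, and put $\varphi=\frac q{4\nu}-\frac\nu r$. Integration by parts and expansion give
$$-\int\varphi q'=\int\Big(-\frac{q^3}{16\nu^2}-\frac{q^2}{2r}+\frac{\nu q}{r^2}\Big),\qquad\int\varphi^2q=\int\Big(\frac{q^3}{16\nu^2}-\frac{q^2}{2r}+\frac{\nu^2q}{r^2}\Big).$$
Therefore
$$0\le\int|v'-\varphi v|^2=\int\Big(|v'|^2+\frac{(\mu+\frac34)^2-\frac14}{r^2}\,q-\frac{q^2}r\Big).$$
Since $(\mu+|m|)^2-(\mu+\frac34)^2\ge\frac7{16}$, comparison with (7.1) gives
$$E(f)\ge\tfrac7{32}\|f/r\|_2^2 .$$
This extends to $H^1_m$ by density. Hence $M_*=\infty$.

**The case $g>2$.** We use thin rings, as in [PR]. Take $v(r)=n\psi(n(r-1))$ with real $\psi\in C_c^\infty(\mathbb R)$. By (7.1), as $n\to\infty$,
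$$\frac{E(f)}{\pi n^3}\to\int\psi'^2+\frac1{12}\Big(\int\psi^2\Big)^3-\frac g2\int\psi^4 .$$
For $\psi=\operatorname{sech}$ the right side equals $\frac23(2-g)<0$. It remains negative for compactly supported $\psi$ close to $\operatorname{sech}$ in $H^1$. Hence $M_*<\infty$.

The statement about scattering now follows from Theorem 1. ∎

## 8. Proof of Corollary 4

By Theorem 2, $u_+\in H^1_m$ and
$$\|\mathbf D(u(t))\|_2^2=2E(u_0)=\|\nabla u_+\|_2^2 .$$
Put $z=e^{it\Delta}u_+$ and $w=u-z$.

Since $m\geq 1$, we have $|z|/r\le|\nabla z|$. Also $\nabla z\to0$ in $L^2_{\rm loc}$ and $z$ is bounded in $L^2$. Hence $\|z/r\|_2\to0$ and $\|\partial_rz\|_2\to\|\nabla u_+\|_2$. By Cauchy–Schwarz, $|A[u]-A[w]|\lesssim r\|z/r\|_2$. It follows that
$$\mathbf D(w)=\mathbf D(u)-\partial_rz+o_{L^2}(1).\tag{8.1}$$

Let $\phi$ be an equivariant Schwartz function and $\zeta=e^{it\Delta}\phi$. Then $\zeta$ and its derivatives are bounded in $L^2$ and tend to zero in $L^2_{\rm loc}$. Insert the cutoff $\eta_0$ and integrate by parts:
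$$\langle\mathbf D(u),\partial_r\zeta\rangle=\langle\mathbf D(u),\eta_0\partial_r\zeta\rangle+o(1)=\langle u,-\Delta\zeta\rangle+o(1)\to\langle\nabla u_+,\nabla\phi\rangle .$$
Since $\mathbf D(u)$ is bounded in $L^2$, the limit holds by density for $\phi=u_+$ as well. Expanding the square in (8.1) gives $E(w(t))\to0$.

We now use the variational decomposition and nonlinear coercivity of [KKO, §4]. For $g=1$, $m\ge1$ and each $K$, there are $a,C>0$ with the following property. If $0\neq f\in H^1_m$, $\|f\|_2\le K$ and $E(f)\le a\|\nabla f\|_2^2$, then
$$\inf_{Q\in\mathcal G}\|\nabla(f-Q)\|_2^2\le CE(f).$$
For the remaining $f$ with $\|f\|_2\le K$, the same inequality holds with constant $1/a$, by letting $\lambda\to0$ in (1.3). Apply it to $f=w(t)$. ∎
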